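# A short proof that quantum $SL^+(N,\mathbb R)$ is a locally compact quantum group

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Commer, Schrader, Shapiro and Voigt showed that the Fock–Goncharov flip defines a locally compact quantum group, and derived from it the locally compact quantum group $SL^+_\hbar(N,\mathbb R)$. We give a short proof of their theorem, including the pentagon equation for the flip, for all $N\ge2$ and all real $\hbar\neq0$. The proof stays in one cluster chart. It rests on the five-term identity and the Fourier transform of Faddeev's quantum dilogarithm.

## Introduction

The totally positive matrices in $SL(N,\mathbb R)$ form only a semigroup. Their quantization at $q=e^{\pi i\hbar}$ is nevertheless a locally compact quantum group as defined by Kustermans and Vaes [KV00, KV03]. In rank one this goes back to the quantum '$ax+b$'-group [WZ02], its Haar weights [VD01, Wor03] and its positive version [Ip13]. The general case is the following result of De Commer, Schrader, Shapiro and Voigt. The objects in it are defined in Sections 2 and 5.

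**Main Theorem** ([DCSSV25]). *Let $N\geq2$ and $\hbar\in\mathbb R^\times$. Let $\mathcal F$ be the Fock–Goncharov flip in any representation, and put $M=L_\hbar(B^-)$ and $\hat M=L_\hbar(B^+)$.*

1. *$\mathcal F$ is a modular multiplicative unitary.*
2. *With $\Delta(x)=\mathcal F^*(1\otimes x)\mathcal F$, the pair $(M,\Delta)$ is a locally compact quantum group.*
3. *The two legs of $\mathcal F$ are $M$ and $\hat M$. With $\hat\Delta(y)=\mathcal F_{21}(1\otimes y)\mathcal F_{21}^*$, the pair $(\hat M,\hat\Delta)$ is the dual of $(M,\Delta)$, and $\mathcal F$ corresponds to the left regular representation.*
4. *The subalgebra of the Drinfeld double $\hat M\bar\otimes M$ generated by the two unipotent parts and the diagonal torus is a locally compact quantum group, denoted $SL^+_\hbar(N,\mathbb R)$.*

The original proof has several long components. The pentagon equation is obtained by a rearrangement of multiple products which follows [DGG16]. Modularity uses form sums of unbounded operators, the legs are determined through Rieffel deformation, and the Haar weight is built with operator-valued weights. Part (4) requires explicit formulas for the unitary antipode and the scaling group.

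De Commer, Janssens and Malfait [DCJM26] have since constructed the quantum Borel group in all classical types. They too work with form sums. They also need a family of words, one starting with each simple root, whose quantum tori are identified compatibly. They do not treat part (4).

The proof below needs none of these tools. Its main points are as follows.

* Two families of products of dilogarithms satisfy Heisenberg relations, each proved by at most two five-term moves. The coproduct formulas and the pentagon equation follow directly.
* Modularity is proved by induction along the product defining $\mathcal F$, using one identity between spectral measures.
* The Haar weight is semifinite because a product of Gaussians is Hilbert–Schmidt.
* $SL^+_\hbar(N,\mathbb R)$ is the fixed point algebra of central translations of the double, so its antipode need not be computed.

Several ideas are borrowed. From [DCSSV25] come the objects themselves, the grouping of $\mathcal F$ into rank one pieces, the scaling limit in Lemma 4.1, the two reflections of the triangle, and the use of [BV05]. The trace formula in Lemma 4.2 is due to Woronowicz [Wor03], see also [VD01], and we use it as in [DCSSV25]. Lemma 3.2 adapts the rank one computation of [WZ02]. Deriving a pentagon equation from Heisenberg relations is a classical principle [BS93, Kas96]. It also underlies [DCJM26], where its use in this setting is traced to Berenstein [Ber96] and Ip. The cancellation behind Lemma 2.5 is familiar from the cluster realization of quantum groups [SS19, Ip18]. We consider only type $A$, and do not recompute the modular data found in [DCSSV25, Sections 6 and 7].

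The paper is organized as follows. In the *first section*, we collect what is needed on Weyl operators and the quantum dilogarithm. In the *second section*, we define the flip and prove the pentagon equation. In the *third section*, we prove modularity. In the *fourth section*, we construct the Haar weights and identify the dual. In the *fifth section*, we pass to $SL^+_\hbar(N,\mathbb R)$. *Appendix A* puts the Fourier transform of the dilogarithm in the form we use.

**Conventions and notations.** Inner products are linear in the second variable. For an operator $x$ on $H$, we define $\bar x$ on the conjugate space $\bar H$ by $\bar x\bar\eta=\overline{x\eta}$. The *legs* of a unitary $U$ on a tensor product are the $\sigma$-weak closures of $\{(\mathrm{id}\otimes\omega)U\}$ and $\{(\omega\otimes\mathrm{id})U\}$, with $\omega$ ranging over the normal functionals.

A *locally compact quantum group* is a von Neumann algebra with a coassociative normal unital $*$-homomorphism $\Delta$ that admits a left invariant and a right invariant normal semifinite faithful (nsf) weight. Left invariance of $\varphi$ means that $\varphi((\omega\otimes\mathrm{id})\Delta(x))=\varphi(x)$ for all normal states $\omega$ and all $x\ge0$ with $\varphi(x)<\infty$.

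## 1. Skew-symmetric spaces and the quantum dilogarithm

### 1.1. Representations

Let $V$ be a finite-dimensional real vector space with a skew-symmetric form. A *representation* of $V$ is a strongly continuous family of unitaries with
$$w(v)w(v')=e^{\pi i(v,v')}w(v+v').$$
We write $w(tv)=e^{2\pi itv}$, using one letter for a vector and its self-adjoint generator. Direct sums are represented on tensor products, and $v^{(j)}$ denotes $v$ acting on the $j$-th leg. Orthogonal vectors commute strongly, and
$$w(v)\,v'\,w(v)^*=v'+(v,v').\tag{1.1}$$
By functional calculus, if $(v_1,v_2)=0$ then
$$e^{2\pi iv_1v_2}\,v\,e^{-2\pi iv_1v_2}=v+(v_1,v)v_2+(v_2,v)v_1.\tag{1.2}$$

A *parameter* is a self-adjoint operator $z$ on an additional tensor leg, for example a real number. We treat it as a vector orthogonal to $V$. For a subspace $Z\subseteq V$, put $L(Z)=w(Z)''$.

We use two standard facts about a symplectic space $Y$ [Fol89, Chapter 1]. First, every representation of $Y$ is a multiple of a unique irreducible one (Stone–von Neumann). Secondly, in the irreducible representation $w(g)=\int_Yg(v)w(v)\,dv$ is Hilbert–Schmidt for all $g\in L^1(Y)\cap L^2(Y)$.

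**Lemma 1.1.** *Let $Y$ be symplectic and irreducibly represented on $H$.*

1. *$L(Z)'=L(Z^\perp)$ for every subspace $Z$.*
2. *If a linear bijection $\rho$ of $Y$ reverses the sign of the form, then $w(v)\mapsto w(\rho v)$ extends to a normal $*$-anti-automorphism $T_\rho$ of $\mathcal B(H)$.*

*Proof.* (1) Split $Y=Y_1\oplus Y_2\oplus Y_3$ into orthogonal symplectic subspaces such that $Z=Y_1\oplus Z_2$, with $Z_2$ Lagrangian in $Y_2$. Then $Z^\perp=Z_2\oplus Y_3$. The two algebras are $\mathcal B(H_1)\bar\otimes A\otimes1$ and $1\otimes A\bar\otimes\mathcal B(H_3)$, where $A$ is maximal abelian.

(2) The transposes of the $w(\rho v)$ form an irreducible representation, which is unitarily equivalent to $w$. ∎

### 1.2. The quantum dilogarithm

Fix $\hbar>0$ and put $Q=\hbar^{1/2}+\hbar^{-1/2}$. Faddeev's quantum dilogarithm is
$$\Phi(x)=\exp\int_{\mathbb R+i0}\frac{e^{-2ixy}}{4\sinh(\hbar^{1/2}y)\sinh(\hbar^{-1/2}y)}\,\frac{dy}{y}.$$
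On $\mathbb R$ it is continuous, non-constant and of modulus one, and it tends to $1$ at $-\infty$. It satisfies the *five-term identity* ([FKV01, (20)], see also [Wor00]):
$$\Phi(v)\Phi(v')=\Phi(v')\Phi(v+v')\Phi(v)\qquad\text{if }(v,v')=1.\tag{1.3}$$

The only other property we need is a restatement of its known Fourier transform, derived in Appendix A. For a finite complex measure $\mu$ on $\mathbb R$, write $\hat\mu(t)=\int e^{2\pi itx}d\mu(x)$. Put
$$m(t)=e^{\pi it^2-\pi Qt}.$$

**Lemma 1.2.** *If $\mu,\nu$ are finite complex measures with $\hat\mu=m\hat\nu$, then $\int\Phi\,d\mu=\int\bar\Phi\,d\nu$.*

**Remark 1.3.** The $\hbar$-representations of [DCSSV25] are the maps $v\mapsto w(\hbar^{1/2}v)$. Their $\varphi_\hbar(v)$ and $G_\hbar(v_1,v_2)$ are our $\Phi(v)$ and $e^{2\pi iv_1\otimes v_2}$. The objects at parameter $-\hbar$ are the complex conjugates of those at $\hbar$. The Main Theorem is invariant under conjugation, so it suffices to treat $\hbar>0$.

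## 2. The pentagon equation for the Fock–Goncharov flip

### 2.1. The skew-symmetric space of a triangle

Put $n=N-1$. From now on, $V$ has basis $x_{a,b,c}$, where $a+b+c=N$ and $0\le a,b,c\le n$. We also write $y_{t,b}=x_{N-t,b,t-b}$. Up to skew-symmetry, the non-zero pairings are
$$(y_{t,b},y_{t,b+1})=1-\tfrac12\delta_{t,N},\qquad(y_{t,b},y_{t+1,b})=1-\tfrac12\delta_{b,0},\qquad(y_{t+1,b+1},y_{t,b})=1-\tfrac12\delta_{b,t}.$$
This is the space $\nabla'_N$ of [DCSSV25]. Cyclic permutations of $(a,b,c)$ preserve the form, and transpositions reverse it.

For $1\le s\le n$, $0\le k<s$ and $0\le l\le n-s$, put
$$f_{s,k}=\sum_{b=0}^ky_{s,b},\qquad\lambda_s=\sum_{b=0}^sy_{s,b},\qquad e_{s,l}=\sum_{t=s}^{s+l}y_{t,s},\qquad\kappa_s=\sum_{t=s}^Ny_{t,s}.$$
In [DCSSV25] these are $\overset{\nearrow}{e}_{s,k}$, $\overset{\nearrow}{e}_{s}$, $\overset{\searrow}{e}_{N-s,l}$ and $\overset{\searrow}{e}_{N-s}$. Let $B^-$ be the span of the $f_{s,k}$ and $\lambda_s$, and let $B^+$ be the span of the $e_{s,l}$ and $\kappa_s$.

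The letters $f$ and $e$ always denote vectors $f_{s,k}$ and $e_{s,l}$. We call $s$ their *color*, and define their *heights* by
$$|f_{s,k}|=2k-s,\qquad|e_{s,l}|=2l+s.$$
Put $C_{st}=\delta_{s,t}-\frac12\delta_{|s-t|,1}$. Then $C=(C_{st})_{1\le s,t\le n}$ is half the Cartan matrix, and is invertible.

**Lemma 2.1.** *Let $f,e$ have color $s$, and let $f',e'$ have color $t$. Then*
$$(f,f')=C_{st}\operatorname{sgn}(|f'|-|f|),\qquad(e,e')=C_{st}\operatorname{sgn}(|e'|-|e|),\tag{2.1}$$
$$(f,\lambda_t)=(e,\kappa_t)=(\lambda_t,e)=(\lambda_t,\kappa_s)=C_{st},\qquad(f,\kappa_t)=(\lambda_s,\lambda_t)=(\kappa_s,\kappa_t)=0,\tag{2.2}$$
$$(f_{s,k},e_{t,l})=\delta_{s,k+l+1}(\delta_{t,k+1}-\delta_{t,k}).\tag{2.3}$$
*Moreover, the pairing between $B^-$ and $B^+$ is non-degenerate.*

*Proof.* Adding up the defining pairings gives
$$(\lambda_s,y_{t,b})=C_{st}(\delta_{b,t}-\delta_{b,0}),$$
$$(f_{s,k},y_{t,b})=-C_{st}\delta_{b,0}+\delta_{b,k}(\delta_{t,s}-\delta_{t,s-1})+\delta_{b,k+1}(\delta_{t,s}-\delta_{t,s+1}).$$
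Summing over $b$, or over $t$, yields every stated formula that involves an $f$ or a $\lambda$. The others follow by applying $x_{a,b,c}\mapsto x_{c,a,b}$, which sends $f_{s,k}$ to $e_{N-s,k}$ and $\lambda_s$ to $\kappa_{N-s}$.

Suppose that $\sum\alpha_{s,k}f_{s,k}+\sum\alpha_s\lambda_s$ is orthogonal to $B^+$. Pairing with the $\kappa_t$ gives $\alpha_s=0$. Then (2.3) gives $\alpha_{s,k}=\alpha_{s+1,k+1}$, where $\alpha_{N,k}=0$. So all coefficients vanish. Finally, $\dim B^-=\dim B^+$. ∎

We list the $f$'s once and for all by non-increasing height, and likewise the $e$'s. All products over them are taken in this order, from left to right. Two distinct $f$'s of equal height have colors at distance at least two, and the same holds for the $e$'s. Hence
$$(f,f')=-C_{st}\ \text{ if }f\text{ precedes }f',\qquad(e,e')=-C_{st}\ \text{ if }e\text{ precedes }e'.\tag{2.4}$$

### 2.2. The flip

Fix any representation of $V$ on a Hilbert space $H$.

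**Definition 2.2** ([FG06, DCSSV25]). The *Fock–Goncharov flip* is $\mathcal F=\mathcal K\mathcal F'\in L(B^-)\bar\otimes L(B^+)$, where
$$\mathcal K=\exp\Big(2\pi i\sum_{s,t}(C^{-1})_{st}\,\lambda_s\otimes\kappa_t\Big),\qquad\mathcal F'=\prod_{s,k,l}\Phi(f_{s,k}\oplus e_{s,l}).$$
The factors of $\mathcal F'$ are ordered by non-increasing $k+l$. Factors with equal $k+l$ commute by (2.1).

For a parameter $z$, put
$$\mathsf F_s(z)=\Phi(z+f_{s,s-1})\cdots\Phi(z+f_{s,0}),\qquad\mathsf E_s(z)=\Phi(z+e_{s,n-s})\cdots\Phi(z+e_{s,0}).$$
These unitaries take the place of the Chevalley generators. A superscript $(j)$ indicates the leg on which their $f$'s or $e$'s act. We write $s(f)$ and $s(e)$ for colors.

**Lemma 2.3.** *We have*
$$\mathcal F'=\prod_f\mathsf E^{(2)}_{s(f)}(f^{(1)})=\prod_e\mathsf F^{(1)}_{s(e)}(e^{(2)}).$$

*Proof.* All three products have the same factors. Suppose that $\Phi(f\oplus e)$ and $\Phi(f'\oplus e')$ do not commute. By (2.1), their colors differ by at most one. Also by (2.1), after possibly exchanging the two factors, we have $|f|\ge|f'|$ and $|e|\ge|e'|$, with at least one inequality strict. Equality of heights here forces equality of the vectors. Since $|f_{s,k}|+|e_{s,l}|=2(k+l)$, the first factor precedes the second in all three products. ∎

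**Lemma 2.4.** *For $f,e$ of color $s$, the map $X\mapsto\mathcal K^*X\mathcal K$ acts by*
$$f\oplus0\mapsto f\oplus\kappa_s,\qquad0\oplus e\mapsto\lambda_s\oplus e,\qquad0\oplus f\mapsto0\oplus f.\tag{2.5}$$
*The map $X\mapsto\mathcal F^*X\mathcal F$ acts by*
$$0\oplus\lambda_s\mapsto\lambda_s\oplus\lambda_s,\qquad\kappa_s\oplus\kappa_s\mapsto\kappa_s\oplus0,\qquad\lambda_s\oplus(-\kappa_s)\mapsto\lambda_s\oplus(-\kappa_s).\tag{2.6}$$

*Proof.* By (1.2) and (2.2), all six formulas hold for $\mathcal K$. By (2.2), the three images in (2.6) are orthogonal to every $f_{t,k}\oplus e_{t,l}$, so they commute with $\mathcal F'$. ∎

### 2.3. Heisenberg relations and the pentagon equation

**Lemma 2.5.** *Let $z,z'$ be parameters on different legs. Then $\mathsf F_s(z)$ commutes with $\mathsf E_t(z')$ for $t\ne s$, and*
$$\mathsf F_s(z)\mathsf E_s(z')=\mathsf E_s(z')\,\Phi(z+z'+\lambda_s)\,\mathsf F_s(z).$$

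*Proof.* We read off from (2.3) which factors of $\mathsf F_s(z)$ fail to commute with which factors of $\mathsf E_t(z')$. If $t>s$, there are none.

If $t=s$, the only such pair consists of the first factor of $\mathsf F_s(z)$ and the last factor of $\mathsf E_s(z')$. Write $\mathsf F_s(z)=\Phi(z+f_{s,s-1})A$ and $\mathsf E_s(z')=A'\Phi(z'+e_{s,0})$. Then
$$\mathsf F_s(z)\mathsf E_s(z')=A'\,\Phi(z+f_{s,s-1})\Phi(z'+e_{s,0})\,A.$$
Since $(f_{s,s-1},e_{s,0})=1$ and $f_{s,s-1}+e_{s,0}=\lambda_s$, the claim follows from (1.3).

If $t<s$, only two adjacent factors $\Phi(p)\Phi(p')$ of $\mathsf F_s(z)$ and two adjacent factors $\Phi(q)\Phi(q')$ of $\mathsf E_t(z')$ are involved, where
$$p=z+f_{s,t},\qquad p'=z+f_{s,t-1},\qquad q=z'+e_{t,s-t},\qquad q'=z'+e_{t,s-t-1}.$$
We have $(p',q)=(q',p)=1$ and $(p,q)=(p',q')=0$. Also $p-p'=y_{s,t}=q-q'$, so $p'+q=p+q'$. Using (1.3) once in each direction gives
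$$\Phi(p)\Phi(p')\,\Phi(q)\Phi(q')=\Phi(q)\,\Phi(p)\Phi(p+q')\Phi(q')\,\Phi(p')=\Phi(q)\Phi(q')\,\Phi(p)\Phi(p').\qquad∎$$

The next formula is an exponentiated form of $\Delta(F_s)=F_s\otimes L_s+1\otimes F_s$.

**Proposition 2.6.** *For a parameter $z$ on a third leg,*
$$\mathcal F_{12}^*\,\mathsf F_s^{(2)}(z)\,\mathcal F_{12}=\mathsf F^{(1)}_s(z+\lambda_s^{(2)})\,\mathsf F_s^{(2)}(z).\tag{2.7}$$

*Proof.* By (2.5), $\mathsf F_s^{(2)}(z)$ commutes with $\mathcal K$. Move it to the right through $\mathcal F'=\prod_f\mathsf E^{(2)}_{s(f)}(f^{(1)})$. By Lemma 2.5, this inserts $\Phi(z+f\oplus\lambda_s)$ after the factor indexed by $f$ whenever $f$ has color $s$.

Each inserted unitary commutes with all later factors of $\mathcal F'$. Indeed, if $f',e'$ have color $t$ and $f$ precedes $f'$, then (2.2) and (2.4) give
$$(f\oplus\lambda_s,\,f'\oplus e')=-C_{st}+C_{st}=0.$$
So the inserted unitaries can be collected on the right of $\mathcal F'$, in their original order. Their product is $\mathsf F_s^{(1)}(z+\lambda_s^{(2)})$. ∎

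**Theorem 2.7.** *$\mathcal F$ is a multiplicative unitary: $\mathcal F_{12}^*\mathcal F_{23}\mathcal F_{12}=\mathcal F_{13}\mathcal F_{23}$.*

*Proof.* For $e$ of color $s$, put $A_e=\mathsf F_s^{(1)}(\lambda_s^{(2)}+e^{(3)})$ and $A'_e=\mathsf F_s^{(2)}(e^{(3)})$. By (2.6), (2.7) and the second factorization in Lemma 2.3,
$$\mathcal F_{12}^*\mathcal F_{23}\mathcal F_{12}=\mathcal K_{13}\mathcal K_{23}\prod_e(A_eA'_e).$$
By the same factorization and (2.5),
$$\mathcal F_{13}\mathcal F_{23}=\mathcal K_{13}\mathcal K_{23}\prod_eA_e\prod_eA'_e.$$
It remains to check that $A'_e$ commutes with $A_{e'}$ when $e$ precedes $e'$. If $f,e$ have color $s$ and $f',e'$ have color $t$, then
$$(0\oplus f\oplus e,\ f'\oplus\lambda_t\oplus e')=C_{st}-C_{st}=0.\qquad∎$$

## 3. Modularity of the flip

Put
$$d=\sum_{s,t}(C^{-1})_{st}\kappa_t,\qquad\hat d=\sum_{s,t}(C^{-1})_{st}\lambda_t,\qquad h=e^{-\pi Qd},\qquad\hat h=e^{\pi Q\hat d}.$$
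Then $(e,d)=1$ for every $e$, and $(\kappa_s,d)=0$ for every $s$.

**Definition 3.1.** A unitary $U$ on $H\otimes H$ is *transposable* if there is a unitary $\tilde U$ on $H\otimes\bar H$ such that
$$\langle\xi'\otimes\eta',U(\xi\otimes h\eta)\rangle=\langle\xi'\otimes\bar\eta,\tilde U(\xi\otimes\overline{h\eta'})\rangle\qquad(\xi,\xi'\in H,\ \eta,\eta'\in\mathscr D(h)).\tag{3.1}$$

A transposable multiplicative unitary that commutes with $\hat h\otimes h$ is *modular* in the sense of [SW01]. The auxiliary unitary required there is the transpose of $\tilde U$.

**Lemma 3.2.** *Suppose that $U$ is transposable and that $U^*(f\oplus0)U=f\oplus\kappa_s$. Then $U\,\mathsf E^{(2)}_s(f^{(1)})$ is transposable.*

*Proof.* We first reduce to a single dilogarithm. Write $e_l=e_{s,l}$ and $v_l=e_l-e_{l-1}$. By (2.1), $(e_{l-1},v_l)=1$ and $(e_j,v_l)=0$ for $j<l-1$. By (1.3),
$$\Phi(z+e_l)\Phi(z+e_{l-1})=\Phi(v_l)^*\Phi(z+e_{l-1})\Phi(v_l).$$
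Applying this for $l=n-s,\dots,1$ gives
$$\mathsf E_s(z)=u^*\Phi(z+e_0)u,\qquad u=\Phi(v_1)\cdots\Phi(v_{n-s}).$$
By (2.2), $u$ commutes with all $\kappa_t$, and hence with $h$. Multiplying $U$ on the right by $1\otimes u^{\pm1}$ therefore preserves each of the two hypotheses. For the first, replace $\eta$ by $u^{\pm1}\eta$ in (3.1). So it suffices to show that $U\Phi(f\oplus e_0)$ is transposable.

Put $v=e_0-\kappa_s$. Since $(e_0,\kappa_s)=(v,d)=1$, we have
$$w(-t\kappa_s)w(te_0)=e^{\pi it^2}w(tv),\qquad w(tv)h=e^{-\pi Qt}h\,w(tv).$$
Define a self-adjoint operator $X$ on $H\otimes\bar H$ by $e^{2\pi itX}=w(tf)\otimes\overline{w(-tv)}$. The two hypotheses on $U$ give
$$\begin{aligned}\langle\xi'\otimes\eta',Ue^{2\pi it(f\oplus e_0)}(\xi\otimes h\eta)\rangle&=\langle w(-tf)\xi'\otimes\eta',U(\xi\otimes w(-t\kappa_s)w(te_0)h\eta)\rangle\\&=m(t)\,\langle w(-tf)\xi'\otimes\eta',U(\xi\otimes h\,w(tv)\eta)\rangle\\&=m(t)\,\langle\xi'\otimes\bar\eta,e^{2\pi itX}\tilde U(\xi\otimes\overline{h\eta'})\rangle.\end{aligned}$$
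This reads $\hat\mu=m\hat\nu$, for a spectral measure $\mu$ of $f\oplus e_0$ and a spectral measure $\nu$ of $X$. By Lemma 1.2, (3.1) holds for $U\Phi(f\oplus e_0)$ with the unitary $\Phi(X)^*\tilde U$. ∎

**Theorem 3.3.** *$\mathcal F$ is transposable and commutes with $\hat h\otimes h$. In particular, it is modular.*

*Proof.* Commutation follows from the last formula in (2.6).

Write $\mathcal K=\int dP(\chi)\otimes u_\chi$, where $P$ is the joint spectral measure of the $\lambda_s$. Each unitary $u_\chi$ commutes with $h$, so
$$\langle\eta',u_\chi h\eta\rangle=\langle\bar\eta,\overline{u_\chi^*}\,\overline{h\eta'}\rangle.$$
Thus $\mathcal K$ is transposable, with $\tilde{\mathcal K}=\int dP(\chi)\otimes\overline{u_\chi^*}$.

Now multiply $\mathcal K$ by the factors of $\prod_f\mathsf E^{(2)}_{s(f)}(f^{(1)})$, one at a time. Let $U$ be the product obtained just before the factor indexed by $f$, and let $f$ have color $s$. If $f',e'$ have color $t$ and $f'$ precedes $f$, then
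$$(f'\oplus e',\,f\oplus\kappa_s)=-C_{st}+C_{st}=0.$$
Together with (2.5), this gives $U^*(f\oplus0)U=f\oplus\kappa_s$. So Lemma 3.2 applies at every step. ∎

Theorems 2.7 and 3.3 prove part (1) of the Main Theorem.

## 4. The quantized Borel group and its Haar weights

### 4.1. Generators

Put $M=L(B^-)$ and $\hat M=L(B^+)$. Define $\Delta(x)=\mathcal F^*(1\otimes x)\mathcal F$ for all $x\in\mathcal B(H)$.

**Lemma 4.1.** *$M$ is generated by the $w(t\lambda_s)$ and $\mathsf F_s(t)$, for $t\in\mathbb R$ and $1\le s\le n$.*

*Proof.* Let $M_0$ be the von Neumann algebra they generate. We show by induction on $s$ that every $f_{s,k}$ is affiliated with $M_0$.

For $0\le k\le s-2$, the induction hypothesis gives $u_r=w(2rf_{s-1,k})\in M_0$. By (1.1) and (2.1),
$$u_r\,\mathsf F_s(t-r)\,u_r^*=\prod_{j>k}\Phi(t-2r+f_{s,j})\prod_{j\le k}\Phi(t+f_{s,j}).$$
As $r\to\infty$, the first product tends strongly to $1$, so the second lies in $M_0$. For $k=s-1$ the second product is $\mathsf F_s(t)$ itself, which also covers the case $s=1$. Taking quotients gives $\Phi(t+f_{s,k})\in M_0$ for all $k$ and $t$.

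The function $\Phi$ is non-constant and has a limit at $-\infty$, so it is not periodic. Its rational translates therefore separate the points of $\mathbb R$, and generate the Borel $\sigma$-algebra. Hence the spectral projections of $f_{s,k}$ lie in $M_0$. ∎

By (2.6), (2.7) and Lemma 4.1, we have $\Delta(M)\subseteq M\bar\otimes M$. By Theorem 2.7, $\Delta$ is coassociative.

These data do not depend on the representation. By Lemma 2.1, each of $B^\pm$ meets the radical of $V$ trivially, so it lies in a symplectic subspace of $V$. By the Stone–von Neumann theorem, $L(B^\pm)$ is then the same in all representations of $V$, up to a normal isomorphism preserving the $w(v)$. Taking the regular representation shows that it is the twisted group von Neumann algebra $L_\hbar(B^\pm)$. These isomorphisms preserve $\mathcal F$, and by (2.6) and (2.7) they preserve $\Delta$.

From now on, we therefore let $H$ carry the irreducible representation of $Y=V/\operatorname{Rad}V$, and we regard $B^\pm$ as subspaces of $Y$.

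### 4.2. Left Haar weight

Choose an orthonormal basis $(\varepsilon_j)$ of $H$ such that each $\varepsilon_j$ lies in a spectral subspace of $h$ for an interval $[2^k,2^{k+1})$, $k\in\mathbb Z$. Define a normal weight on $\mathcal B(H)$ by
$$\phi(x)=\sum_j\langle h\varepsilon_j,xh\varepsilon_j\rangle.$$
For the rank one operator $p_\eta=\langle\eta,\cdot\,\rangle\eta$, the value $\phi(p_\eta)$ is $\|h\eta\|^2$ if $\eta\in\mathscr D(h)$, and is infinite otherwise.

**Lemma 4.2.** *The weight $\phi$ is left invariant for $\Delta$.*

*Proof.* A positive operator of finite weight is a sum of operators $p_\eta$ with $\eta\in\mathscr D(h)$. By normality, it suffices to consider one such $p_\eta$ and one vector state $\omega_\xi$. By (3.1),
$$\begin{aligned}\phi((\omega_\xi\otimes\mathrm{id})\Delta(p_\eta))&=\sum_{i,j}|\langle\varepsilon_i\otimes\eta,\mathcal F(\xi\otimes h\varepsilon_j)\rangle|^2\\&=\sum_{i,j}|\langle\varepsilon_i\otimes\bar\varepsilon_j,\tilde{\mathcal F}(\xi\otimes\overline{h\eta})\rangle|^2=\|h\eta\|^2.\qquad∎\end{aligned}$$

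By Lemma 2.1, $Y=B^-\oplus(B^+)^\perp$. Choose bases $v_1,\dots,v_p$ of $B^-$ and $v'_1,\dots,v'_q$ of $(B^+)^\perp$, and put
$$a=e^{-\pi(v'_1)^2}\cdots e^{-\pi(v'_q)^2}\in\hat M'.$$

**Proposition 4.3.** *The formula $\varphi(x)=\phi(a^*xa)$ defines a left invariant nsf weight on $M$.*

*Proof.* Normality is clear. Left invariance follows from Lemma 4.2, because $1\otimes a$ commutes with $\mathcal F$. We have
$$\varphi(x^*x)=\sum_j\|xah\varepsilon_j\|^2.$$
The vectors $h\varepsilon_j$ span a dense subspace and $a$ has dense range, so $\varphi$ is faithful.

For $r>0$, put $x_r=e^{-\pi rv_1^2}\cdots e^{-\pi rv_p^2}\in M$. Then $x_r\to1$ strongly as $r\to0$. The set $\{x:\varphi(x^*x)<\infty\}$ is a left ideal, so semifiniteness follows once it contains every $x_r$.

Expand each factor of $x_ra$ by
$$e^{-\pi rv^2}=r^{-1/2}\int e^{-\pi t^2/r}w(tv)\,dt.$$
The $v_i$ and $v'_i$ together form a basis of $Y$. Hence $x_ra=w(g)$, where $g$ is a multiple of $e^{-P}$ for a complex quadratic form $P$ on $Y$ with positive definite real part. For real $t$,
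$$w(g)\,e^{2\pi itd}\varepsilon_j=w(g_t)\varepsilon_j,\qquad g_t(v)=e^{\pi it(v,d)}g(v-td).$$
Both sides are entire in $t$, and $g_t\in L^1(Y)\cap L^2(Y)$ for all complex $t$. At $t=iQ/2$ we obtain $x_rah\varepsilon_j=w(g_{iQ/2})\varepsilon_j$. Since $w(g_{iQ/2})$ is Hilbert–Schmidt, $\varphi(x_r^*x_r)<\infty$. ∎

### 4.3. Right Haar weight

The involutions $\rho(x_{a,b,c})=-x_{a,c,b}$ and $\theta(x_{a,b,c})=-x_{b,a,c}$ reverse the form, so they descend to $Y$. They satisfy
$$\rho f_{s,k}=f_{s,s-1-k}-\lambda_s,\qquad\rho\lambda_s=-\lambda_s,\tag{4.1}$$
$$\theta f_{s,k}=e_{N-s,s-1-k}-\kappa_{N-s},\qquad\theta\lambda_s=-\kappa_{N-s}.\tag{4.2}$$
In particular, $T_\rho(M)=M$ and $T_\theta(M)=\hat M$.

**Theorem 4.4.** *The pair $(M,\Delta)$ is a locally compact quantum group.*

*Proof.* It suffices to show that $\Delta T_\rho=(T_\rho\otimes T_\rho)\Delta^{\mathrm{op}}$ on $M$, since $\varphi\circ T_\rho$ is then a right invariant nsf weight. We check this on the generators of Lemma 4.1. For $w(t\lambda_s)$ it follows from (2.6).

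Let $\mathsf G_s(z)$ be obtained from $\mathsf F_s(z)$ by replacing each $f$ with $f-\lambda_s$. Both $T_\rho$ and the substitution $k\mapsto s-1-k$ reverse the order of the factors. So by (4.1) and (1.2),
$$T_\rho(\mathsf F_s(t))=\mathsf G_s(t)=\gamma\,\mathsf F_s(t)\,\gamma^*,\qquad\gamma=e^{\pi i\lambda_s^2}.$$
For $f$ of color $s$, conjugation by $\Delta(\gamma)=e^{\pi i(\lambda_s\oplus\lambda_s)^2}$ subtracts $\lambda_s\oplus\lambda_s$ from both $f\oplus\lambda_s$ and $0\oplus f$. Therefore (2.7) gives
$$\Delta(\mathsf G_s(t))=\mathsf G_s^{(1)}(t)\,\mathsf G_s^{(2)}(t-\lambda_s^{(1)}).$$
This is the image of $\Delta^{\mathrm{op}}(\mathsf F_s(t))=\mathsf F_s^{(2)}(t+\lambda_s^{(1)})\mathsf F_s^{(1)}(t)$ under $T_\rho\otimes T_\rho$. ∎

This proves part (2) of the Main Theorem.

### 4.4. Duality

We recall some general facts from [KV03]. Consider a locally compact quantum group, and let $\Lambda$ be the GNS map of its left Haar weight. The left regular representation $W$ is defined by
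$$(\omega\otimes\mathrm{id})(W^*)\Lambda(x)=\Lambda((\omega\otimes\mathrm{id})\Delta(x)).\tag{4.3}$$
It satisfies $\Delta(x)=W^*(1\otimes x)W$ and $(\Delta\otimes\mathrm{id})W=W_{13}W_{23}$. Its first leg is the given algebra. Its second leg is the dual, whose coproduct is determined by $(\mathrm{id}\otimes\hat\Delta)W=W_{13}W_{12}$.

Let $J,\hat J$ be the modular conjugations of the left Haar weight and its dual, and let $\hat\nabla$ be the dual modular operator. The unitary antipode $R$, which reverses $\Delta$, and the scaling group $\tau$ satisfy
$$R(x)=\hat Jx^*\hat J,\qquad\tau_t(x)=\hat\nabla^{it}x\hat\nabla^{-it}.\tag{4.4}$$
Moreover, $W^*=(\hat J\otimes J)W(\hat J\otimes J)$. Hence the equivalent corepresentation $W'=(1\otimes\hat JJ)W(1\otimes J\hat J)$ satisfies $\Delta^{\mathrm{op}}(x)=W'(1\otimes x)W'^*$.

**Theorem 4.5.** *The legs of $\mathcal F$ are $M$ and $\hat M$. There is an isomorphism $\pi$ from $(\hat M,\hat\Delta)$ onto the dual of $(M,\Delta)$ such that $(\mathrm{id}\otimes\pi)\mathcal F=W$.*

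*Proof.* We use the absorption argument of [SW07, Section 4]. Both $\mathcal F$ and $W'$ are corepresentations of $(M,\Delta)$, and they implement $\Delta$ and $\Delta^{\mathrm{op}}$ respectively. This gives
$$W'_{23}\mathcal F_{12}W_{23}'^{\,*}=\mathcal F_{12}W'_{13}=\mathcal F_{32}^*W'_{13}\mathcal F_{32}.$$
So a multiple of $\mathcal F$ is unitarily equivalent to a multiple of $W$. It follows that the first leg of $\mathcal F$ is $M$. It also follows that $(\omega\otimes\mathrm{id})\mathcal F\mapsto(\omega\otimes\mathrm{id})W$ extends to a normal isomorphism $\pi$ of the second legs. Theorem 2.7 gives $(\mathrm{id}\otimes\hat\Delta)\mathcal F=\mathcal F_{13}\mathcal F_{12}$ in every representation, so $\pi$ preserves the coproducts.

It remains to identify the second leg. Since $T_\theta(M)=\hat M$, it suffices to show that $(T_\theta\otimes T_\theta)\mathcal F=\mathcal F_{21}$. By (4.2) and $\theta^2=\mathrm{id}$, the map $T_\theta\otimes T_\theta$ sends $\mathcal K$ to $\mathcal K_{21}$. It sends $\Phi(f_{s,k}\oplus e_{s,l})$ to
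$$\Phi\big((e_{s',l'}-\kappa_{s'})\oplus(f_{s',k'}-\lambda_{s'})\big)=\big(\mathcal K\,\Phi(f_{s',k'}\oplus e_{s',l'})\,\mathcal K^*\big)_{21},$$
where $(s',k',l')=(N-s,\,n-s-l,\,s-1-k)$ and we used (2.5). As $k'+l'=n-1-(k+l)$, this substitution compensates for the reversal of the factors. Hence $\mathcal K\mathcal F'$ is sent to $(\mathcal K\mathcal F'\mathcal K^*)_{21}\mathcal K_{21}=\mathcal F_{21}$. ∎

This proves part (3) of the Main Theorem.

## 5. Quantum $SL^+(N,\mathbb R)$ as a central quotient of the double

We use two general theorems of Baaj and Vaes.

* The Drinfeld double of a locally compact quantum group is a locally compact quantum group [BV05]. By Theorem 4.5, in our case it is $\hat M\bar\otimes M$, with coproduct
$$\Delta_D(y\otimes x)=\mathcal F_{23}^*\,\hat\Delta(y)_{13}\,\Delta(x)_{24}\,\mathcal F_{23}.$$
* Let $A$ be a von Neumann subalgebra of a locally compact quantum group. If $\Delta(A)\subseteq A\bar\otimes A$ and $A$ is stable under $R$ and $\tau$, then $(A,\Delta)$ is a locally compact quantum group [BV05, Proposition A.5].

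The following lemma is a form of the known fact that one can divide by a central subgroup, compare [KSS15].

**Lemma 5.1.** *Let $(D,\Delta)$ be a locally compact quantum group. Let $A$ be the fixed point algebra of a family of automorphisms $\beta$ satisfying*
$$(\beta\otimes\mathrm{id})\Delta=\Delta\beta=(\mathrm{id}\otimes\beta)\Delta.\tag{5.1}$$
*Then $(A,\Delta)$ is a locally compact quantum group.*

*Proof.* By (5.1), $\Delta(A)\subseteq(A\bar\otimes D)\cap(D\bar\otimes A)=A\bar\otimes A$.

Left invariance of the Haar weight holds on all positive elements [KV03, Proposition 3.1]. So the first equality in (5.1) shows that $\beta$ preserves this weight. Hence $u\Lambda(x)=\Lambda(\beta(x))$ defines a unitary implementing $\beta$. By (4.3) and (5.1),
$$(\beta\otimes\mathrm{id})(W^*)=W^*(1\otimes u)=(1\otimes u)W^*.$$
The first equality puts $u$ in the dual algebra, and the second puts it in the center of that algebra. Thus $u$ commutes with $\hat\nabla^{it}$, and $\hat Ju\hat J=u^*$. By (4.4), $D\cap\{u\}'$ is stable under $R$ and $\tau$. So is $A$, being an intersection of such algebras. ∎

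**Definition 5.2** ([DCSSV25, Section 8]). Let $Z\subseteq B^+\oplus B^-$ be spanned by all vectors $e\oplus0$, $0\oplus f$ and $\kappa_s\oplus\lambda_s$. Put
$$L^\infty(SL^+_\hbar(N,\mathbb R))=L(Z)\subseteq\hat M\bar\otimes M.$$

**Theorem 5.3.** *The pair $(L(Z),\Delta_D)$ is a locally compact quantum group.*

*Proof.* Put $\sigma_s=\lambda_s+\kappa_s$ and $\zeta_s=\sigma_s\oplus\kappa_s$. Let $S$ be the span of the $\zeta_s$, and write $B=B^+\oplus B^-$. By (2.2), $\zeta_s$ is orthogonal to all $e\oplus0$ and $0\oplus f$, while
$$(\zeta_s,\kappa_t\oplus0)=C_{st}=-(\zeta_s,0\oplus\lambda_t).$$
Hence $Z=B\cap S^\perp$. By Lemma 1.1(1), applied to $Y\oplus Y$,
$$L(Z)=L(B^\perp+S)'=L(B)\cap L(S)'.$$
So $L(Z)$ is the fixed point algebra of the automorphisms $\beta=\operatorname{Ad}w(t\zeta_s)$ of $\hat M\bar\otimes M$. It remains to verify (5.1).

We have $\Delta_D(X)=\mathcal V^*X_{34}\mathcal V$, where $\mathcal V=\mathcal F_{31}^*\mathcal F_{24}\mathcal F_{23}$. Drop the index $s$, and apply $\operatorname{Ad}\mathcal F_{23}$, $\operatorname{Ad}\mathcal F_{24}$ and $\operatorname{Ad}\mathcal F_{31}^*$ in turn. By (2.6) and linearity,
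$$\begin{aligned}(\sigma,\kappa,0,0)&\mapsto(\sigma,\kappa,\kappa,0)\mapsto(\sigma,\kappa,\kappa,\kappa)\mapsto(\lambda,\kappa,\sigma,\kappa),\\(0,0,\sigma,\kappa)&\mapsto(0,-\lambda,\sigma,\kappa)\mapsto(0,-\lambda,\sigma,\kappa)\mapsto(-\kappa,-\lambda,\sigma,\kappa).\end{aligned}$$
Both results have $\zeta$ in the last two legs. Thus $\mathcal Vw(t\zeta)_{12}\mathcal V^*$ and $\mathcal Vw(t\zeta)_{34}\mathcal V^*$ both conjugate $X_{34}$ into $\beta(X)_{34}$. This is (5.1), and Lemma 5.1 applies. ∎

This completes the proof of the Main Theorem.

## Appendix A. The Fourier transform of the quantum dilogarithm

We quote the following from [FKV01, Section 6, in particular (30) and (31)]. See [Rui05, Appendix A] for a treatment directly at real parameters.

The function $\Phi$ is holomorphic and zero-free on $|\operatorname{Im}z|<Q/2$. Uniformly on closed substrips, $\Phi(z)\to1$ as $\operatorname{Re}z\to-\infty$, and $e^{-\pi iz^2}\Phi(z)$ tends to a constant of modulus one as $\operatorname{Re}z\to+\infty$. For $0<\operatorname{Im}t<\delta<Q/2$, the absolutely convergent integrals
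$$I_\pm(t)=\int_{\mathbb R\pm i\delta}\Phi(z)^{\pm1}e^{-2\pi itz}\,dz$$
are given by
$$I_+(t)=c\,e^{-\pi it^2}\,\Phi(iQ/2-t),\qquad I_-(t)=c\,e^{-\pi Qt}\,\Phi(iQ/2-t),\qquad c=e^{\pi i(1+Q^2)/12}.$$
In particular, $I_-=mI_+$.

*Proof of Lemma 1.2.* Let $g(t)=e^{-\alpha t^2+\alpha't}$ with $\alpha,\alpha'\in\mathbb C$ and $\operatorname{Re}\alpha>0$. Put $g^\vee(z)=\int g(t)e^{-2\pi itz}dt$. Shifting both contours and applying Fubini's theorem gives
$$\int_{\mathbb R}\Phi^{\pm1}g^\vee=\int_{\mathbb R+i\delta/2}g\,I_\pm.$$
The function $mg$ has the same form as $g$, so
$$\int_{\mathbb R}\Phi\,(mg)^\vee=\int_{\mathbb R}\bar\Phi\,g^\vee.\tag{A.1}$$

Take $g(t)=e^{-rt^2+2\pi itx}$, with $r>0$ and $x\in\mathbb R$. Then $g^\vee$ and $(mg)^\vee$ are the translates by $x$ of fixed integrable functions $\gamma_r$ and $\gamma'_r$. Integrating (A.1) against $d\nu(x)$ gives
$$\int\Phi\cdot(\nu*\gamma'_r)=\int\bar\Phi\cdot(\nu*\gamma_r).$$
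Since $\hat\mu=m\hat\nu$, the functions $\nu*\gamma'_r$ and $\mu*\gamma_r$ have the same Fourier transform, so they coincide. As $r\to0$, the Gaussians $\gamma_r$ form an approximate identity. Because $\Phi$ is bounded and continuous, the lemma follows. ∎
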